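\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\pa}{\partial}
\newcommand{\n}{\mathsf n}
\newcommand{\cc}{\mathsf c}
\newcommand{\C}{\mathsf C}
\newcommand{\Z}{\mathsf Z}
\newcommand{\N}{\mathsf N}
\newcommand{\U}{\mathsf U_0}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Small eigenvalues of the Dirichlet Witten Laplacian with critical points on the boundary: arbitrary angles, all degrees and complete expansions}
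\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Morse function on a compact Riemannian manifold $\overline\Omega$, with critical points allowed on $\pa\Omega$. Le Peutrec and Nectoux proved Eyring--Kramers formulas for the Dirichlet Witten Laplacian on functions under three assumptions: alignment of $\pa\Omega$ with the saddle points, non degenerate contact with the wells, and separation of the wells. We remove all three. When $f|_{\pa\Omega}$ is also a Morse function, we treat forms of every degree. The complex of small eigenforms is then isometric, up to an exponentially small error, to a finite weighted cell complex, and each small eigenvalue has a complete asymptotic expansion. A critical point on the boundary contributes an angle-dependent constant $\kappa\ge2$, with equality only in the aligned case.\\
\textbf{Keywords:} Witten Laplacian, Eyring--Kramers formulas, differential forms, Morse complex.\\
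\textbf{MSC 2020:} 35P15, 35P20, 58J50, 81Q20.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting}

Let $(\overline\Omega,g)$ be a smooth, compact, connected, oriented Riemannian manifold of dimension $d$, with interior $\Omega$, boundary $\pa\Omega\ne\emptyset$ and outward unit normal $\n$. Let $f:\overline\Omega\to\R$ be a smooth Morse function. Its critical points may lie on $\pa\Omega$. For $h>0$, we equip real differential forms with the norm
\[
\|u\|^2=\int_\Omega|u|^2e^{-2f/h}.
\]
Let $\dd_h$ be the closure of the operator $h\,\dd$, defined on smooth forms with compact support in $\Omega$, and set
\[
\Delta_h=\dd_h^*\dd_h+\dd_h\dd_h^*=\bigoplus_{p=0}^d\Delta_h^{(p)}.
\]
Multiplication by $e^{-f/h}$ identifies $\Delta_h$ with the Dirichlet Witten Laplacian of \cite{HN}. Its resolvent is compact and its spectral projectors commute with $\dd_h$. On functions, its quadratic form is $h^2\|\dd u\|^2$, with domain $H^1_0(\Omega)$.

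Throughout, $h$ is small, and $c,C$ are positive constants independent of $h$. We fix $\chi\in C^\infty(\R,[0,1])$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Earlier work on Eyring--Kramers formulas}

The small eigenvalues of $\Delta_h^{(0)}$ govern the metastability of the overdamped Langevin process killed on $\pa\Omega$. Without boundary, formulas of the type $\lambda\sim Ah^\gamma e^{-2E/h}$ were proved in \cite{BGK,HKN}, and Michel \cite{Mi} removed the generic assumptions on the critical values. Helffer and Nier \cite{HN} obtained complete expansions for the Dirichlet problem when $f$ and $f|_{\pa\Omega}$ are generic Morse functions and $\nabla f\ne0$ on $\pa\Omega$. For a single well with $\pa_\n f>0$ on all of $\pa\Omega$, Nectoux \cite{Ne} expressed the mean exit time through a boundary flux integral.

Our starting point is the work of Le Peutrec and Nectoux \cite{LN}, where critical points on $\pa\Omega$ are allowed. Their main result \cite[Theorem 3]{LN} gives Eyring--Kramers formulas for $\Delta_h^{(0)}$, with relative error $O(\sqrt h)$, under the following assumptions.
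\begin{itemize}
\item[(H1)] Where a well touches $\pa\Omega$ at a saddle point, $\n$ spans the negative eigenspace of $\Hess f$.
\item[(H2)] The other contact points are non degenerate minima of $f|_{\pa\Omega}$.
\item[(S)] The wells under consideration satisfy separation conditions. In particular, they share no separating saddle point with another well.
\end{itemize}
They predict in \cite[Section 1.4]{LN} that without (H1) the prefactor depends on the angle, and they leave open the existence of complete expansions. The later sharp formulas of \cite{LLN,LMN,BLS} keep an alignment condition of the same kind.

In positive degree, Le Peutrec, Nier and Viterbo \cite{LNV} proved Eyring--Kramers formulas for generic Morse functions, on closed manifolds and between regular level sets. In \cite{LNV2} they identified the exponential rates with bar lengths for much more general $f$, and computed prefactors in several non generic cases. For a general boundary, the complex of small eigenforms was studied in \cite{CL,HN,Lu} when $\nabla f\neq0$ on $\pa\Omega$.

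\subsection{Motivation and results}

\textbf{Motivation.} A boundary drawn through a saddle point need not be tangent to its stable manifold, and symmetric potentials often violate (S). It is therefore natural to ask for a formula which needs only the Morse property, and for its analogue on forms. In arbitrary degree we assume
\[
\textbf{(M)}\qquad f\text{ and }f|_{\pa\Omega}\text{ are Morse functions.}
\]
This puts no condition on the direction of $\n$ or on the critical values. In degree $0$ we also remove the assumption on $f|_{\pa\Omega}$.

\medskip\noindent\textbf{Results.} The following points carry the small eigenforms.

\begin{definition}
A point $z$ is \emph{active of degree $k$} if it is of one of three types:
\begin{itemize}
\item[(I)] $z\in\Omega$ is a critical point of $f$ of index $k$;
\item[(R)] $z$ is a non degenerate critical point of $f|_{\pa\Omega}$ of index $k-1$, and $\pa_\n f(z)>0$;
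\item[(B)] $z$ is a non degenerate critical point of $f|_{\pa\Omega}$ of index $k-1$, and a critical point of $f$ of index $k$.
\end{itemize}
We denote by $\Z_k$ the set of these points, and set $\Z=\bigcup_k\Z_k$.
\end{definition}

For an invertible symmetric $m\times m$ matrix $A$ of index $k$, with eigenvalues $\mu_j$, put
\[
\mathsf v_h(A)=(\pi h)^{\frac m2-k}\prod_{\mu_j<0}|\mu_j|^{1/2}\prod_{\mu_j>0}\mu_j^{-1/2}.
\]
Let $z$ be of type (B) and $A=\Hess f(z)$. Take orthonormal eigencoordinates $\xi$ on $T_z\overline\Omega$ with $\mu_1,\dots,\mu_k<0$, and work in $L^2(T_z\overline\Omega,e^{-A\xi\cdot\xi}d\xi)$. Let $\omega_A$ be the positive multiple of $e^{-\sum_{j\le k}|\mu_j|\xi_j^2}\,\dd\xi_1\wedge\dots\wedge\dd\xi_k$ of norm one. Define
\begin{equation}\label{kappa}
\kappa(z)=\min\big\{\|\alpha\|^2:\ \dd\alpha=0,\ \ \supp\alpha\subset\{\xi\cdot\n\le0\},\ \ \langle\alpha,\omega_A\rangle=1\big\},
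\end{equation}
where $\dd\alpha$ is taken in the sense of distributions on all of $T_z\overline\Omega$. Finally, set
\[
\mathsf a_z(h)=\begin{cases}
\mathsf v_h(\Hess f(z))&\text{for type (I)},\\
\frac2h\,\pa_\n f(z)\,\mathsf v_h(\Hess f|_{\pa\Omega}(z))&\text{for type (R)},\\
\kappa(z)\,\mathsf v_h(\Hess f(z))&\text{for type (B)}.
\end{cases}
\]
In Section \ref{s:qm} we attach to each active point a local capacity $\cc_z(h)>0$, and prove that it has a complete expansion
\begin{equation}\label{cz}
\cc_z(h)\sim\mathsf a_z(h)\,e^{-2f(z)/h}\Big(1+\sum_{j\ge1}a_{z,j}h^{j/2}\Big).
\end{equation}
Only integer powers of $h$ occur in the bracket for types (I) and (R).

Under (M), Morse theory builds $\overline\Omega$ from $\pa\Omega$ by attaching one $k$-cell for each point of $\Z_k$, in the order given by $f$. Let $\N=(\N_{wz})$ be the integer matrix of incidence numbers of these cells (Section \ref{s:cells}). It does not depend on $h$.

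\begin{theorem}\label{t1}
Assume (M). There is $c_0>0$ such that $\Delta_h^{(p)}$ has exactly $\#\Z_p$ eigenvalues in $[0,c_0h]$, for every $p$. Let $\Pi$ be the corresponding spectral projector of $\Delta_h$. There is a degree-preserving isomorphism $\Phi:\R^\Z\to\Ran\Pi$ such that
\[
\dd_h\Phi=\Phi\,h\N\qquad\text{and}\qquad\|\Phi a\|^2=\big(1+O(e^{-c/h})\big)\sum_{z\in\Z}\cc_za_z^2 .
\]
In particular, up to factors $1+O(e^{-c/h})$, the nonzero small eigenvalues of $\Delta_h^{(p)}$ are the squares of the nonzero singular values of $S_{p-1}$ and $S_p$, where
\[
S_p=\Big(h\,\N_{wz}\sqrt{\cc_w/\cc_z}\,\Big)_{w\in\Z_{p+1},\,z\in\Z_p}.
\]
\end{theorem}

The complex $(\R^\Z,\N)$ is filtered by the values of $f$, so it has a bar code (Section \ref{s:sv}).

\begin{theorem}\label{t2}
Assume (M). The nonzero small eigenvalues of $\dd_h^*\dd_h$ on $p$-forms are in bijection with the finite bars of degree $p$. The eigenvalue attached to a bar of length $E$ has a complete expansion
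\[
\lambda\sim h^\gamma e^{-2E/h}\sum_{j\ge0}A_jh^{j/4},\qquad A_0>0,\quad\gamma\in\{\tfrac12,1,\tfrac32\}.
\]
For $p=0$, one has $\gamma\in\{\frac12,1\}$ and only powers of $h^{1/2}$ occur. The prefactors are given by the matrices \eqref{block}. If $f$ is injective on $\Z$, the eigenvalue attached to the bar $[f(z),f(w))$ is
\[
q^2h^2\,\frac{\cc_w}{\cc_z}\big(1+O(e^{-c/h})\big),
\]
where $q\in\mathbb Q\setminus\{0\}$ depends only on the filtered complex.
\end{theorem}

The next statement confirms the prediction of \cite{LN} about the angle.

\begin{proposition}\label{pk}
One has $\kappa(z)\ge2$, with equality if and only if $\n(z)$ lies in the negative spectral subspace of $\Hess f(z)$. If $\n(z)=\cos\vartheta\,e_-+\sin\vartheta\,e_+$, where $e_\pm$ are unit eigenvectors with eigenvalues $\pm\mu$, $\mu>0$, and $0\le\vartheta<\pi/4$, then
\[
\kappa(z)=1+\frac1{\cos2\vartheta}.
\]
\end{proposition}

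For functions, no assumption on the boundary is needed. Let $\U=\Z_0$ be the set of local minima of $f$ in $\Omega$, and assume $\mathsf m_0=\#\U>0$. By \cite[Theorem 1]{LN}, for any Morse function $f$, the operator $\Delta_h^{(0)}$ has exactly $\mathsf m_0$ eigenvalues $\lambda_{1,h}\le\dots\le\lambda_{\mathsf m_0,h}$ in some interval $[0,c_0h]$.

In Section \ref{s:net} we define a finite network with vertex set $\U$, grounded at $\pa\Omega$. Each edge is either an active point $z$ of degree $1$, with conductance $\cc_z$, or a compact set $K$ of degenerate contact between a well and $\pa\Omega$. The conductance of $K$ is
\begin{equation}\label{cK}
\cc_K=\frac2h\int_{V_K\cap\pa\Omega}(\pa_\n f)_+\,e^{-2f/h},
\end{equation}
where $V_K$ is a small neighbourhood of $K$. The set $K$ may contain saddle points of $f$, which we then call \emph{grazing}. With $[a]_e$ the jump of $a\in\R^{\U}$ across the edge $e$, put
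\[
\mathcal Q(a)=\sum_e\cc_e[a]_e^2,\qquad\mathcal M(a)=\sum_{y\in\U}\cc_y\,a(y)^2 .
\]

\begin{theorem}\label{t3}
Let $f$ be any Morse function with $\mathsf m_0>0$, and let $\Lambda_1\le\dots\le\Lambda_{\mathsf m_0}$ be the eigenvalues of $\mathcal Q$ relative to $\mathcal M$. Then
\[
\lambda_{j,h}=h^2\Lambda_j\big(1+O(\varepsilon_h)\big),\qquad1\le j\le\mathsf m_0,
\]
where $\varepsilon_h=h^{1/6}$ in general, $\varepsilon_h=h$ if there is no grazing saddle, and $\varepsilon_h=e^{-c/h}$ if there is no degenerate edge. In the last case, every $\lambda_{j,h}$ has a complete expansion as in Theorem \ref{t2}, in powers of $h^{1/2}$.
\end{theorem}

Under (H1) and (H2) there is no degenerate edge, and $\kappa=2$ at the edges of type (B). So even under the assumptions of \cite{LN}, Theorem \ref{t3} upgrades their equivalents to complete expansions. Here is the extension of \cite[Corollary 3]{LN}.

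\begin{corollary}\label{cor}
Assume that $\C=\{f<\min_{\pa\Omega}f\}$ is non empty, connected and contains $\U$. Assume that $\overline\C\cap\pa\Omega$ consists of points $z_1,\dots,z_m$ of type (B), and let $\mu(z_i)$ be the negative eigenvalue of $\Hess f(z_i)$. Then, with $E=\min_{\pa\Omega}f-\min f$,
\[
\lambda_{1,h}=\frac h\pi\,\frac{\sum_i\kappa(z_i)\,|\mu(z_i)|\,|\det\Hess f(z_i)|^{-1/2}}{\sum_{y\in\operatorname{argmin}f}(\det\Hess f(y))^{-1/2}}\;e^{-2E/h}\big(1+O(\sqrt h)\big).
\]
The formula of \cite{LN}, where each $\kappa(z_i)$ is replaced by $2$, therefore holds if and only if (H1) holds.
\end{corollary}

\begin{remark}
(i) In positive degree, the assumption on $f|_{\pa\Omega}$ cannot be dropped. On a product $Y\times[0,1]$ with $Y$ closed, the function $f(y,t)=b(y)+t$ has no critical point. By separation of variables, the spectrum of $\Delta_h^{(p+1)}$ below $1$ is that of the Witten Laplacian of $b$ on $p$-forms. Here $b$ is an arbitrary smooth function, so the number of eigenvalues in $[0,c_0h]$ need not even be bounded.

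(ii) By Hodge duality, Theorems \ref{t1} and \ref{t2} also describe the Neumann problem for $-f$.

(iii) We have no closed formula for $\kappa$ in general. For degenerate edges we obtain only the leading term, and we do not claim that the exponent $1/6$ is optimal.
\end{remark}

\subsection{Strategy and organization of the paper}

As explained in \cite[Section 1.4]{LN}, the usual WKB forms violate the boundary conditions at a boundary saddle. We do not use them. We choose coordinates in which the boundary is flat and $f$ has separated variables, so that the angle and the curvature are carried by the metric alone. The operator $\dd_h$ does not depend on the metric, a fact we exploit in the spirit of \cite{Do}. The quasi-modes are then obtained by minimizing a norm in a local cohomology class.

Several other ideas are borrowed. The comparison of small eigenforms with a cell complex by integration goes back to \cite{HS,BZ}. The use of singular values and of Barannikov's normal form \cite{Ba} comes from \cite{HKN,LNV}. The labelling of the wells is that of \cite{HHS,LN}.

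Section \ref{s:count} bounds the number of small eigenvalues. In Section \ref{s:qm} we construct the quasi-modes and prove \eqref{cz} and Proposition \ref{pk}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s:all}, and Theorem \ref{t3} in Section \ref{s:fun}.

\section{On the number of small eigenvalues}\label{s:count}

\subsection{Adapted coordinates and model complexes}

Under (M), each point $z$ is the centre of a chart with values in $X=\R^d$, or in $X=\{x_d\le0\}$ if $z\in\pa\Omega$, in which
\[
f=f(z)+\varphi,\qquad\varphi=\sum_{j=1}^d\varphi_j(x_j).
\]
There are four cases.
\begin{itemize}
\item[(a)] If $z$ is critical neither for $f$ nor for $f|_{\pa\Omega}$, then $\varphi=x_1$, and $x_1$ ranges over $\R$.
\item[(b)] If $z\in\Omega$ is critical, then $\varphi_j=\frac12\mu_jx_j^2$ and $g(z)$ is Euclidean.
\item[(c)] If $z$ is critical for $f|_{\pa\Omega}$ only, then $\varphi_j=\frac12\mu_jx_j^2$ for $j<d$, $\varphi_d=\pa_\n f(z)x_d$, and $g(z)$ is Euclidean.
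\item[(d)] If $z\in\pa\Omega$ is critical for $f$, then $\varphi_j=\pm x_j^2$. Here $g(z)$ need not be diagonal.
\end{itemize}
Case (a) is clear and (b) is the Morse lemma. For (c), apply the Morse lemma on $\pa\Omega$ and take $x_d=(f-f\circ\pi)/\pa_\n f(z)$, where $\pi$ is the normal projection onto $\pa\Omega$. For (d), the Morse lemma with parameter $x_d$ gives $f=f(z)+\sum_{j<d}\pm x_j^2+\psi(x_d)$. Since $z$ is non degenerate for $f$, we have $\psi'(0)=0\ne\psi''(0)$, and it remains to reparametrize $x_d$. At an active point these charts exist without assuming (M).

In cases (b)--(d), let $x^-$ collect the coordinates with $\varphi_j\le0$ on $X$, and let $x^+$ collect the others. Write $\varphi=\varphi_-(x^-)+\varphi_+(x^+)$. Then $z$ is active if and only if $z\in\Omega$ or $x_d$ is one of the coordinates $x^-$. Its degree is the number of these coordinates. For active $z$ we put $\rho=\min(|x|,1)$, so that $\varphi_+-\varphi_-\ge c\rho^2$, and
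\[
\omega^0=\frac{e^{2\varphi_-/h}\,\dd x^-}{\int e^{2\varphi_-/h}\,\dd x^-}\qquad(\omega^0=1\text{ in degree }0).
\]

The \emph{model complex} at $z$ is defined like $\dd_h$, but on $X$, with the Euclidean metric and the weight $e^{-2(f(z)+\varphi)/h}$. We denote its norm by $\|\cdot\|_0$ and its differential by $\dd_0$. We set $D_0=\dd_0+\dd_0^*$ and $\Delta_0=D_0^2$, and let $\Pi_0$ be the projector onto $\ker\Delta_0$. For forms with support in a fixed compact part of the chart, the norms $\|\cdot\|$ and $\|\cdot\|_0$ are equivalent, uniformly in $h$.

\begin{lemma}\label{model}
The kernel of $\Delta_0$ is $\R\omega^0$ if $z$ is active, and is trivial otherwise. On its orthogonal complement, $\Delta_0\ge ch$. If $z$ is active, then
\begin{equation}\label{conf}
\|\rho u\|_0\le C\big(\|D_0u\|_0+h^{1/2}\|u\|_0\big).
\end{equation}
\end{lemma}

\begin{proof}
The model is a tensor product of one-dimensional complexes, so $\Delta_0=\sum_j\Delta_j$ with commuting nonnegative terms \cite{BL}. After conjugation by $e^{-\varphi_j/h}$, the operator $\Delta_j$ is $-h^2\pa^2+\varphi_j'^2\mp h\varphi_j''$ in degrees $0$ and $1$. On the half-line the boundary conditions are respectively $u(0)=0$ and $hu'(0)=\varphi_j'(0)u(0)$.

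The nonzero spectrum is the same in both degrees. It is bounded below by $ch$ if $\varphi_j$ is quadratic, and by $c$ if $\varphi_j$ is linear and nonzero. Before conjugation, the kernel is spanned by $e^{2\varphi_j/h}\dd x_j$ if $\varphi_j\to-\infty$ at infinity. It is spanned by $1$ if $x_j$ ranges over $\R$ and $\varphi_j\to+\infty$ at infinity. Otherwise it is trivial. This gives the first two claims.

In a quadratic direction, $\|\varphi_j'u\|_0^2\le\langle\Delta_ju,u\rangle_0+Ch\|u\|_0^2$. In the linear direction, splitting $u$ along $\ker\Delta_d$ and its complement gives
\[
\|\min(|x_d|,1)u\|_0\le Ch\|u\|_0+C\langle\Delta_du,u\rangle_0^{1/2}.
\]
Summing these bounds proves \eqref{conf}.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{count}
Under (M), there is $c_0>0$ such that $\Delta_h^{(p)}$ has at most $\#\Z_p$ eigenvalues in $[0,c_0h]$.
\end{proposition}

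\begin{proof}
Cover $\overline\Omega$ by finitely many adapted charts with distinct centres, and take a subordinate partition $\sum\chi_i^2=1$. Let $\Pi_i$ be the projector $\Pi_0$ of the $i$-th model, and let $K_i=\dd_0^*\Delta_0^{-1}(1-\Pi_0)$ in that model. Then $\|K_i\|\le Ch^{-1/2}$ and $\dd_0K_i+K_i\dd_0=1-\Pi_i$ on the domain of $\dd_0$. Set $K=\sum\chi_iK_i\chi_i$. For $u$ in the domain of $\dd_h$,
\[
\dd_hKu+K\dd_hu=u-\sum_i\chi_i\Pi_i\chi_iu+h\sum_i\big(\dd\chi_i\wedge K_i\chi_iu-\chi_iK_i(\dd\chi_i\wedge u)\big).
\]
On $p$-forms, the equations $\Pi_i\chi_iu=0$ amount to at most $\#\Z_p$ linear conditions. If they hold and $u$ is in the form domain, the scalar product with $u$ gives
\[
\|u\|^2\le Ch^{-1/2}\|u\|\big(\|\dd_hu\|+\|\dd_h^*u\|\big)+Ch^{1/2}\|u\|^2.
\]
The min-max principle concludes the proof.
\end{proof}

\section{Quasi-modal construction}\label{s:qm}

In this section $z$ is an active point of degree $k$. Assumption (M) is not used.

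\subsection{Local harmonic forms}

Near $z$, the true scalar product of $k$-forms is $\langle Gu,v\rangle_0$, where $G(x)$ is a smooth positive symmetric matrix. Extend $G$ to $X$ so that it stays positive and is constant outside a compact set. Let $P$ be the $\|\cdot\|_0$-orthogonal projector onto $\Ran\dd_0$, which is closed by Lemma \ref{model}. On $k$-forms, put
\[
L=1-P+PG.
\]
This operator is block triangular with diagonal blocks $PGP$ and $1$, so $\|L^{-1}\|\le C$. We define
\begin{equation}\label{omega}
\omega_z=L^{-1}\omega^0,\qquad\cc_z=\langle G\omega_z,\omega_z\rangle_0 .
\end{equation}
Thus $\omega_z\in\omega^0+\Ran\dd_0$ and $G\omega_z\perp\Ran\dd_0$. Equivalently, $\cc_z$ is the minimum of $\langle G\alpha,\alpha\rangle_0$ over $\alpha\in\omega^0+\Ran\dd_0$. In particular $\cc_z\asymp\|\omega^0\|_0^2$.

Put $\widehat D=D_0+h^{1/2}\Pi_0$, so that $P=\dd_0\widehat D^{-1}$. The next lemma is an estimate of Combes--Thomas type \cite{CT}.

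\begin{lemma}\label{weight}
Let $W=e^{\delta\rho^2/h}$, with $\delta>0$ small enough independently of $h$. Then $\|W\omega^0\|_0\le C\|\omega^0\|_0$, and
\[
\|WPW^{-1}-P\|\le C\delta,\qquad\|W\widehat D^{-1}W^{-1}\|\le Ch^{-1/2},\qquad\|WL^{-1}W^{-1}\|\le C.
\]
\end{lemma}

\begin{proof}
For fixed $h$, the functions $W^{\pm1}$ are bounded and Lipschitz, so they preserve the domains of $\dd_0$ and $\dd_0^*$. We have $W\dd_0W^{-1}=\dd_0-\delta\,\dd(\rho^2)\wedge$, and a similar formula for $\dd_0^*$.

The function $|\omega^0|e^{-\varphi/h}$ is proportional to $e^{-(\varphi_+-\varphi_-)/h}$. Since $\rho^2\le C(\varphi_+-\varphi_-)$, scaling gives $\|(W^{\pm1}-1)\omega^0\|_0\le C\delta\|\omega^0\|_0$. Hence $\|W\Pi_0W^{-1}-\Pi_0\|\le C\delta$.

By Lemma \ref{model}, $\|\widehat D^{-1}\|\le Ch^{-1/2}$ and $\|\rho\widehat D^{-1}\|\le C$. It follows that $W\widehat DW^{-1}=(1+R)\widehat D$ with $\|R\|\le C\delta$. This proves the bound on $\widehat D^{-1}$, and
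\[
WPW^{-1}=\big(P-\delta\,\dd(\rho^2)\wedge\widehat D^{-1}\big)(1+R)^{-1}=P+O(\delta).
\]
Finally $WLW^{-1}=L+O(\delta)$, because $W$ commutes with $G$.
\end{proof}

With $\gamma_z=h\widehat D^{-1}(\omega_z-\omega^0)$, which is in the domain of $\dd_0$, we obtain for a fixed small $\delta$
\begin{equation}\label{decay}
\omega_z=\omega^0+\dd\gamma_z,\qquad\|W\omega_z\|_0+\|W\gamma_z\|_0\le C\cc_z^{1/2}.
\end{equation}
Take a cut-off $\chi_z$ equal to $1$ near $z$, with small support, and define the quasi-mode
\[
\theta_z=\chi_z\omega_z .
\]
We have $\dd_h\theta_z=h\,\dd\chi_z\wedge\omega_z$. For $\eta$ in the domain of $\dd_h$, the orthogonality of $G\omega_z$ to $\Ran\dd_0$ gives $\langle\theta_z,\dd_h\eta\rangle=-h\langle G\omega_z,\dd\chi_z\wedge\eta\rangle_0$. So $\theta_z$ is in the form domain of $\Delta_h$, and \eqref{decay} yields
\begin{equation}\label{quasi}
\|\theta_z\|^2=\cc_z\big(1+O(e^{-c/h})\big),\qquad\|\dd_h\theta_z\|+\|\dd_h^*\theta_z\|\le e^{-c/h}\cc_z^{1/2}.
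\end{equation}

\subsection{Expansion of the capacities}

We now prove \eqref{cz}. Put $\epsilon=h^{1/2}$. Set $x_j=\epsilon y_j$ in the quadratic directions, and $x_d=\epsilon^2y_d$ for type (R). Identify $\sum u_I\dd x_I$ with a constant multiple of $e^{-\varphi/h}\sum u_I\dd y_I$, so as to get a unitary map onto the flat $L^2$ space in $y$. Then
\[
\dd_0=\dd_{\rm n}+\epsilon\,\dd_{\rm t},
\]
where $\dd_{\rm t}$ acts in the quadratic variables and $\dd_{\rm n}$ in the linear one, if there is one. Neither depends on $h$. The matrix $G$ becomes $G_\epsilon=G(\epsilon y)$, or $G(\epsilon y',\epsilon^2y_d)$ for type (R). The form $\omega^0/\|\omega^0\|_0$ becomes a fixed unit vector $u_0$, and
\begin{equation}\label{resc}
\cc_z=\|\omega^0\|_0^2\,\langle G_\epsilon L_\epsilon^{-1}u_0,u_0\rangle,\qquad L_\epsilon=1+P_\epsilon(G_\epsilon-1).
\end{equation}

Given a subspace $\mathcal S\ni u_0$ of $L^2$, call a family of operators \emph{regular} if it is uniformly bounded and maps each $u\in\mathcal S$ to a function with an asymptotic expansion in $L^2$, in powers of $\epsilon$, with coefficients in $\mathcal S$. Products of regular families are regular. If $L_\epsilon$ is regular and $L_0^{-1}\mathcal S\subset\mathcal S$, then $L_\epsilon^{-1}$ is regular: solve $L_\epsilon u=v$ order by order, and bound the remainder by $\|L_\epsilon^{-1}\|\le C$. It is therefore enough to find $\mathcal S$ such that $G_\epsilon$ and $P_\epsilon$ are regular and $L_0^{-1}\mathcal S\subset\mathcal S$.

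\medskip\noindent\textbf{Types (I) and (B).} Let $\mathcal S$ be the space of forms $u$ with $e^{\delta|y|^2}u\in L^2$ for some $\delta>0$. Taylor's formula shows that $G_\epsilon$ is regular. The projector $P_\epsilon=P$ does not depend on $\epsilon$. Apply Lemma \ref{weight} with the constant matrix $G(0)$. There $W=e^{\delta\min(|y|^2,1/h)}$, and letting $h\to0$ shows that $P$ and $L_0^{-1}$ preserve $\mathcal S$.

\medskip\noindent\textbf{Type (R).} Let $\mathcal S$ be the space of forms whose coefficients are polynomials times $e^{(\varphi_--\varphi_+)(y)}$. Again $G_\epsilon$ is regular, and $L_0=1$ because $G(0)=1$. With the obvious notation for the two factor complexes,
\[
P_\epsilon=P_{\rm t}\Pi_{\rm n}+\dd_0\dd_0^*(\Delta_{\rm n}+\epsilon^2\Delta_{\rm t})^{-1}(1-\Pi_{\rm n}).
\]
An element of $\mathcal S$ lies in a finite sum of eigenspaces of the harmonic oscillator $\Delta_{\rm t}$. On such a sum, the last resolvent is a convergent power series in $\epsilon^2$ with values in the domain of $\Delta_{\rm n}$, since $\Delta_{\rm n}\ge c$ on $\Ran(1-\Pi_{\rm n})$. Its coefficients preserve $\mathcal S$. Indeed, with $\mu=\pa_\n f(z)$, if $(-\pa^2+\mu^2)u$ is a polynomial times $e^{\mu y_d}$ and $u\in L^2(\R_-)$, then $u$ has the same form. Hence $P_\epsilon$ is regular.

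\medskip
This proves that the scalar product in \eqref{resc} has a complete expansion in $\epsilon$, for both signs of $\epsilon$. For types (I) and (R), change the sign of the quadratic variables in the coefficient functions. This fixes $u_0$ and changes $(P_\epsilon,G_\epsilon)$ into $(P_{-\epsilon},G_{-\epsilon})$, so the expansion is even. Its first term is $1$, and Gaussian integration gives $\|\omega^0\|_0^2=\mathsf a_ze^{-2f(z)/h}$.

It remains to identify the first term for type (B). Take $f(z)=0$ and identify $X$ with the half-space $\{\xi\cdot\n\le0\}$, so that $\varphi=\frac12A\xi\cdot\xi$. The first term is the least squared norm in $\omega^0+\Ran\dd_0$, for the constant metric $g(z)$.

Extension by zero identifies $\ker\dd_0$ with the closed $L^2$ forms supported in $X$. Indeed, such a form can be cut off at infinity, translated inwards and mollified. By Lemma \ref{model}, this kernel is $\R\omega^0\oplus\Ran\dd_0$ in degree $k$. Consider the closed form
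\[
\beta=\bigwedge_{j>k}\Big(\frac{\mu_j}{\pi h}\Big)^{1/2}e^{-\mu_j\xi_j^2/h}\,\dd\xi_j .
\]
The functional $\alpha\mapsto\int\alpha\wedge\beta$ equals $\pm\mathsf v_h(A)^{-1/2}\langle\alpha,\omega_{A/h}\rangle$, where the scalar product has weight $e^{-A\xi\cdot\xi/h}$. It vanishes on $\Ran\dd_0$.

The linear map $x\mapsto(x^-,\xi_{k+1},\dots,\xi_d)$ is invertible, because $A$ is positive on $\{x^-=0\}$ and negative on $\{\xi_{k+1}=\dots=\xi_d=0\}$. Under this map, $\omega^0\wedge\beta$ is a top form of integral $1$, so the functional equals $\pm1$ at $\omega^0$. Up to sign, $\omega^0+\Ran\dd_0$ is thus the set of closed forms supported in $X$ with $\langle\alpha,\omega_{A/h}\rangle=\mathsf v_h(A)^{1/2}$. After scaling, the least squared norm is $\kappa(z)\mathsf v_h(A)$. This proves \eqref{cz}, and shows that the minimum in \eqref{kappa} exists.

\subsection{Proof of Proposition \ref{pk}}

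Let $H=\{\xi\cdot\n<0\}$. Since $|\omega_A|$ and the weight are even, $\|\one_H\omega_A\|^2=\frac12$. For $\alpha$ as in \eqref{kappa},
\[
1=\langle\alpha,\one_H\omega_A\rangle\le\|\alpha\|/\sqrt2 .
\]
Hence $\kappa\ge2$, with equality exactly when $\one_H\omega_A$ is closed. This means $\n^\flat\wedge\dd\xi_1\wedge\dots\wedge\dd\xi_k=0$, that is, $\n$ lies in the negative subspace.

For the second claim, separation of variables and scaling reduce the problem to the plane, with weight $e^{-2Q}$, $Q=(y^2-x^2)/2$, and $\n=(\cos\vartheta,\sin\vartheta)$. Let $F(x)=\pi^{-1/2}\int_x^\infty e^{-s^2}ds$, so that $\dd F=-\omega_A$. The function $\psi=e^{-Q}F$ solves $(-\pa_x^2-\pa_y^2+x^2+y^2)\psi=0$, and has Gaussian decay outside $H$. The equation is invariant under the reflection $R$ across $\pa H$. So $u=F-e^Q\,\psi\circ R$ is harmonic for the weight $e^{-2Q}$, and vanishes on $\pa H$.

At the point $s(-\sin\vartheta,\cos\vartheta)$ of $\pa H$, we have $2Q=s^2\cos2\vartheta$ and
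\[
\pa_\n Q=s\sin2\vartheta,\qquad-e^{-2Q}\pa_\n F=\pi^{-1/2}\cos\vartheta\,e^{-s^2\cos^2\vartheta},\qquad\pa_\n u=2(\pa_\n F-F\pa_\n Q).
\]
Since $F(x)+F(-x)=1$, we get $-\int_{\pa H}F\,\pa_\n F\,e^{-2Q}=\frac12$. Green's formula then gives $\langle\dd u,\dd F\rangle_H=\frac12+\frac12=1$. Thus $-\one_H\dd u$ is the minimizer in \eqref{kappa}. A second use of Green's formula gives
\[
\kappa=1-\int_{\pa H}F\,\pa_\n u\,e^{-2Q}=2+2\sin2\vartheta\int_\R F(-s\sin\vartheta)^2\,s\,e^{-s^2\cos2\vartheta}\,ds .
\]
The functions $F^2$ and $F$ have the same odd part. Replacing $F^2$ by $F$ and integrating by parts, the last integral is $\tan\vartheta/(2\cos2\vartheta)$. Hence $\kappa=1+1/\cos2\vartheta$.\qed

\section{Asymptotics of the small eigenvalues in all degrees}\label{s:all}

We assume (M) in this section.

\subsection{The cell complex}\label{s:cells}

Let $\Z^*\supset\Z$ be the finite set of critical points of $f$ and of $f|_{\pa\Omega}$. Take $\delta>0$ small; in particular, distinct values in $f(\Z^*)$ differ by more than $5\delta$. Put
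\[
M^t=\{f\le t\}\cup\pa\Omega,\qquad D_z=\{x^+=0,\ \varphi_-\ge-2\delta\}\quad(z\in\Z^*),
\]
and orient $D_z$ by $\dd x^-$.

By a partition of unity, there is a vector field tangent to $\pa\Omega$ which strictly decreases $f$ outside $\Z^*$ and equals $x^-\cdot\pa_{x^-}-x^+\cdot\pa_{x^+}$ near each point of $\Z^*$. Its flow preserves $\pa\Omega$, so the usual deformation argument of Morse theory \cite{Mil} applies to the pairs $(\{f\le t\},\{f\le t\}\cap\pa\Omega)$. Their homotopy type changes only at values in $f(\Z^*)$, by attaching the sets $D_z$.

If $z$ is not active, then $D_z\subset\pa\Omega$. If $z\in\Z_k$, then $D_z$ is a $k$-disc in $\Omega$, or a half-disc whose flat face lies in $\pa\Omega$. Therefore, for $a\in f(\Z^*)$,
\begin{equation}\label{morse}
H_*(M^{a+2\delta},M^{a-2\delta};\mathbb Z)\ \text{ is free on the }D_z\text{ with }z\in\Z,\ f(z)=a,
\end{equation}
and $H_*(M^t,M^s)=0$ when $[s,t]\cap f(\Z^*)=\emptyset$. See \cite{La,KM} for related Morse complexes.

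A \emph{system of cells} is a family of smooth integral singular chains $(\Sigma_z)_{z\in\Z}$ such that $\Sigma_z-D_z$ lies in $M^{f(z)-2\delta}$ and, modulo chains in $\pa\Omega$,
\[
\pa\Sigma_w=\sum_{f(z)<f(w)}\N_{wz}\Sigma_z .
\]
Such systems exist, by upward induction on the values of $f$. Suppose that the chains below level $a$ span a subcomplex which computes $H_*(M^{a-2\delta},\pa\Omega)$. For $f(w)=a$, the relative cycle $\pa D_w$ is homologous to a combination of them, and this defines $\Sigma_w$. By \eqref{morse} and the five lemma, the hypothesis holds at the next level.

We fix any system of cells. After subdivision it remains one for smaller $\delta$, with the same matrix $\N$.

\subsection{Proof of Theorem \ref{t1}}

\textbf{Step 1. The small eigenspace.} Choose the cut-offs $\chi_z$ with disjoint supports. By \eqref{quasi} and the spectral theorem, there is $c_1>0$, independent of $\delta$, such that
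\begin{equation}\label{proj}
\|(1-\Pi)\theta_z\|\le e^{-c_1/h}\cc_z^{1/2}.
\end{equation}
By Proposition \ref{count}, the forms $\cc_z^{-1/2}\Pi\theta_z$ are therefore a basis of $\Ran\Pi$, orthonormal up to $O(e^{-c/h})$. This proves the count. From now on we take $\delta<c_1$.

\medskip\noindent\textbf{Step 2. A cochain map independent of $h$.} For $z\in\Z$, take a smooth function $\varrho(x^-)$ of integral $1$, with compact support in $\{\varphi_->-\delta\}$, and away from $\{x_d=0\}$ if $z\in\pa\Omega$. Put
\[
\tau_z=\varrho\,\dd x^-,\qquad\alpha_z=\chi\Big(\frac{\varphi_+}{3\delta}\Big)\tau_z .
\]
For small $\delta$, we have $\chi_z=1$ on $\supp\alpha_z$. Let $F^t$ be the complex of smooth forms with compact support in $\overline\Omega\setminus M^t$. Then
\[
\alpha_z\in F^{f(z)-\delta},\qquad\dd\alpha_z\in F^{f(z)+2\delta},\qquad\int_{D_w}\alpha_z=\delta_{wz}.
\]
By de Rham's theorem, $F^s/F^t$ computes $H^*(M^t,M^s;\R)$. By \eqref{morse}, the $\alpha_z$ with $f(z)=a$ thus give a basis of the cohomology of $F^{a-2\delta}/F^{a+2\delta}$.

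Let $(e_z)$ be the canonical basis of $\R^\Z$. We construct a differential $\N'$ on $\R^\Z$ and a map $J$ with
\[
\dd J=J\N',\qquad Je_z=\alpha_z+\xi_z,\qquad\xi_z\in F^{f(z)+2\delta},
\]
by downward induction on the values of $f$. Suppose that $J$ is a quasi-isomorphism from the span of the $e_w$ with $f(w)>a$ to $F^{a+2\delta}$. This holds at the top level, where both are zero. For $f(z)=a$, the closed form $\dd\alpha_z$ can be written $Ju-\dd\xi_z$, with $\N'u=0$ and $\xi_z\in F^{a+2\delta}$. Set $\N'e_z=u$ and $Je_z=\alpha_z+\xi_z$. By the five lemma, the extended map is a quasi-isomorphism to $F^{a-2\delta}$, which gives the hypothesis at the next level.

\medskip\noindent\textbf{Step 3. The map $\Pi J$ is almost isometric.} In the model at $z$, the form $\tau_z$ belongs to $\ker\dd_0$, and a direct computation gives $\langle\tau_z,\omega^0\rangle_0=\|\omega^0\|_0^2$. Hence $\tau_z-\omega_z\in\Ran\dd_0$, and
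\[
\langle\tau_z,G\omega_z\rangle_0=\cc_z .
\]
The conditions on the supports give
\[
\|\tau_z-\alpha_z\|_0+\|\xi_z\|\le Ce^{-(f(z)+2\delta)/h},\qquad\|Je_z\|\le Ce^{-(f(z)-\delta)/h}.
\]
Moreover $\alpha_z$ and $\theta_w$ have disjoint supports for $w\ne z$. Using \eqref{cz}, then \eqref{proj} and $\delta<c_1$, we obtain
\[
\langle\Pi Je_z,\Pi\theta_w\rangle=\langle Je_z,\theta_w\rangle-\langle Je_z,(1-\Pi)\theta_w\rangle=\sqrt{\cc_z\cc_w}\,\big(\delta_{zw}+O(e^{-c/h})\big).
\]
By Step 1, $\Pi J$ is an isomorphism onto $\Ran\Pi$, isometric up to $O(e^{-c/h})$ for the norm $(\sum\cc_za_z^2)^{1/2}$. Also $\dd_h\Pi J=\Pi J\,h\N'$.

\medskip\noindent\textbf{Step 4. Conclusion.} Let $I\alpha=\sum_w(\int_{\Sigma_w}\alpha)e_w$. By Stokes' formula, $IJ\N'=\N IJ$. By the conditions on the supports, $IJe_z-e_z$ is a combination of the $e_w$ with $f(w)>f(z)$, with coefficients independent of $h$. So $IJ=1+O(e^{-c/h})$ for the weighted norm, and $\Phi=\Pi J(IJ)^{-1}$ has the required properties.

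The statement on eigenvalues follows from the Hodge decomposition of $\Ran\Pi$ and from the inequalities
\begin{equation}\label{fan}
s_j(ABC)\le\|A\|\,s_j(B)\,\|C\|
\end{equation}
for singular values.\qed

\subsection{Proof of Theorem \ref{t2}}\label{s:sv}

Let $\N_p$ be the block of $\N$ from $\Z_p$ to $\Z_{p+1}$. Take its lowest nonzero row for the order given by $f$, and in that row the highest nonzero column. Use this pivot to clear its row and column, and repeat. This gives $\N_p=U\Lambda V$, with the following properties.
\begin{itemize}
\item The matrices $U$ and $V$ are rational and invertible, and their entries $(w,w')$ vanish when $f(w)<f(w')$.
\item The matrix $\Lambda$ has entries $1$ at places $(w_i,z_i)$, $1\le i\le m$, in distinct rows and columns, and $0$ elsewhere.
\end{itemize}
The intervals $[f(z_i),f(w_i))$ are the finite bars of degree $p$ \cite{Ba}. We order them so that their lengths $E_i$ are nondecreasing.

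Write $\cc_z=\nu_ze^{-2f(z)/h}$. Let $U^\circ,V^\circ$ be obtained from $U,V$ by keeping only the entries between points at the same level. Then $e^{-f/h}Ue^{f/h}=U^\circ+O(e^{-c/h})$, and likewise for $V$. Hence, up to factors $1+O(e^{-c/h})$ on each side, $S_p$ equals
\[
h\,B_1\mathcal EB_0^t,\qquad\mathcal E=\diag(e^{-E_i/h}),\quad(B_1)_{wi}=\nu_w^{1/2}U^\circ_{ww_i},\quad(B_0)_{zi}=\nu_z^{-1/2}V^\circ_{z_iz}.
\]
By \eqref{fan}, these factors change the singular values by $1+O(e^{-c/h})$.

Write $B_j^tB_j=T_j^tT_j$ with $T_j$ upper triangular with positive diagonal. The nonzero singular values of $B_1\mathcal EB_0^t$ are those of $T_1\mathcal ET_0^t$. The matrices $T_j^{\pm1}$ are $O(h^{-C})$. Let $T_{j,E}$ be the diagonal block of $T_j$ corresponding to the bars of length $E$, and let $T_j^\circ=\bigoplus_ET_{j,E}$.

Conjugation by $\mathcal E$ makes the off-diagonal blocks exponentially small:
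\[
T_j\mathcal E=T_j^\circ\mathcal E\big(1+O(e^{-c/h})\big),\qquad j=0,1.
\]
Such an error factor can be moved past $T_0^t$ or $T_1^\circ$, at the cost of a power of $h$. So we may replace $T_j$ by $T_j^\circ$. Up to factors $1+O(e^{-c/h})$, the eigenvalues attached to the bars of length $E$ are thus those of
\begin{equation}\label{block}
h^2e^{-2E/h}\;T_{0,E}\,T_{1,E}^t\,T_{1,E}\,T_{0,E}^t .
\end{equation}

By \eqref{cz}, the entries of $B_j^tB_j$ have Laurent expansions in $h^{1/2}$, and the leading minors are bounded below by powers of $h$. The same is then true of the entries of the Schur complements $T_{j,E}^tT_{j,E}$, while the entries of $T_j$ have Laurent expansions in $h^{1/4}$. When $p=0$, the matrix $h^{d/4}T_0$ has an expansion in powers of $h$. So, apart from the exponential and an overall power of $h$, the symmetric matrix \eqref{block} has an expansion in $h^{1/4}$, and in $h^{1/2}$ when $p=0$.

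Its ordered eigenvalues have expansions of the same kind. To see this, truncate the matrix at any order, apply Rellich's theorem \cite[Chapter II, \S6]{Ka} to the truncation, and bound the remainder by the min-max principle.

For $z\in\Z_k$, we have $\nu_z\asymp h^{d/2-k}$ or $\nu_z\asymp h^{d/2-k-1/2}$, and only the first case occurs for $k=0$. By \eqref{fan}, this gives $A_0>0$ and $\frac12\le\gamma\le\frac32$, with $\gamma\le1$ for $p=0$. The product of the $j$ largest eigenvalues of \eqref{block} is comparable to the $j$-th elementary symmetric function of its eigenvalues. That function is a polynomial in the entries of the two Schur complements, times $h^{2j}e^{-2jE/h}$. Hence $\gamma\in\frac12\mathbb Z$.

Finally, if $f$ is injective on $\Z$, then $U^\circ$, $V^\circ$ and the $T_j$ are diagonal. The last formula of the theorem follows, with $q=U_{w_iw_i}V_{z_iz_i}$.\qed

\section{The case of functions for an arbitrary Morse function}\label{s:fun}

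From now on $f$ is only assumed to be a Morse function. A saddle point is a critical point of index $1$.

\subsection{The wells and their network}\label{s:net}

Order $\U$ totally so that $f$ is nondecreasing. For $x\in\U$, let $\sigma(x)$ be the supremum of the $t$ such that the component of $\{f<t\}$ containing $x$ meets neither $\pa\Omega$ nor an earlier minimum. The \emph{well} $\C_x\subset\Omega$ is this component for $t=\sigma(x)$, and $x$ is its first minimum. We identify $a\in\R^{\U}$ with the unique function
\[
a=\sum_{x\in\U}b_x\one_{\C_x}
\]
having the same values on $\U$. This change of basis is triangular, so
\begin{equation}\label{mass}
b_x^2\,e^{-2f(x)/h}\le h^{-C}\mathcal M(a).
\end{equation}

Let $\Gamma_x=\pa\C_x\cap\pa\Omega$. By \cite[Proposition 12]{LN}, which assumes only that $f$ is a Morse function, these sets are pairwise disjoint. Moreover, each of their points is either a local minimum of $f|_{\pa\Omega}$ with $\pa_\n f>0$, or a saddle point of $f$.

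Let $z\in\Gamma_x$ be a saddle point and $A=\Hess f(z)$. Extend $f$ across the boundary. Let $e_-$ be a unit eigenvector for the negative eigenvalue, and $\xi_-$ the corresponding linear coordinate in a boundary normal chart. Near $z$, the set $\{f<\sigma(x)\}$ has two components, lying in $\{\pm\xi_->0\}$. A component which meets $\C_x$ is contained in $\C_x\subset\Omega$. We choose the sign of $e_-$ so that this happens in $\{\xi_->0\}$.

The cone $\{Av\cdot v<0,\ v\cdot e_->0\}$ then lies in $\{v\cdot\n<0\}$. It follows that $e_-\cdot\n<0$, that the other component does not meet $\C_x$, and that $A\ge0$ on $T_z\pa\Omega$. If this restriction is definite, $z$ is of type (B). Otherwise we call $z$ \emph{grazing}. In that case the kernel of the restriction is a line $\R\ell$, and we can take $|\ell|=1$ and $\ell\cdot e_->0$. Since $A\ell\cdot e_-<0$, the vector $A\ell$ is a positive multiple of $\n$.

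\begin{definition}
The \emph{edges} are the following disjoint compact sets.
\begin{itemize}
\item Each saddle point in $\Omega\cap\bigcup_x\pa\C_x$ is an edge. The jump $[a]_z$ is $a(z^+)-a(z^-)$, where $a(z^\pm)$ are the limits of $a$ along the two descending half-lines $\{x^+=0,\ \pm x^->0\}$.
\item If all the points of $\Gamma_x$ are active, each of them is an edge. Otherwise, each point of type (B) in $\Gamma_x$ is an edge, and the rest $K$ of $\Gamma_x$ is one \emph{degenerate edge}. For these edges, $[a]_e=a(x)=b_x$.
\end{itemize}
\end{definition}

Active points of $\Gamma_x$ are isolated in $\Gamma_x$, so there are finitely many edges. The jump $[\one_{\C_x}]_e$ vanishes unless $e\subset\pa\C_x$, and in that case $f(e)=\sigma(x)$.

\begin{lemma}\label{inj}
For every $\sigma$, the jumps $[a]_e$ with $f(e)=\sigma$ determine the coefficients $b_x$ with $\sigma(x)=\sigma$.
\end{lemma}

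\begin{proof}
Suppose that these jumps vanish, and that the union $Y$ of the wells $\C_y$ with $\sigma(y)=\sigma$ and $b_y\ne0$ is not empty. Then $\overline Y\cap\pa\Omega=\emptyset$, and at each saddle point of $\pa Y$ both descending half-lines lie in $Y$. So $\overline Y$ is open and closed in $\{f\le\sigma\}$.

Let $x$ be the first minimum in $Y$; then $\sigma(x)=\sigma$. For $t$ slightly larger than $\sigma$, the component of $\{f<t\}$ containing $x$ lies in a small neighbourhood of $\overline Y$. It therefore meets neither $\pa\Omega$ nor an earlier minimum. This contradicts the definition of $\sigma(x)$.
\end{proof}

\subsection{Quasi-modal construction near the edges}

The \emph{positive side} of an edge $e$ is a part of $\{f\le f(e)\}$ near $e$. It is the part where $x^->0$ for an interior saddle, and it is $\overline{\C_x}$ for $e\subset\Gamma_x$.

\begin{lemma}\label{prof}
Each edge $e$ has a small neighbourhood $V_e$, a cut-off $\chi_e\in C_c^\infty(V_e)$ equal to $1$ near $e$, and a function $v_e\in H^1(V_e)$ vanishing on $\pa\Omega$, with the following properties.
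\begin{itemize}
\item[(P1)] $h^C\le\cc_ee^{2f(e)/h}\le h^{-C}$ and $\|\chi_e\dd v_e\|^2=\cc_e(1+O(\varepsilon_h))$.
\item[(P2)] For $\eta\in H^1_0(\Omega)$, $|\langle\chi_e\dd v_e,\dd\eta\rangle|\le C\varepsilon_h\cc_e^{1/2}(\|\dd\eta\|+h^{-1/2}\|\eta\|)$.
\item[(P3)] $v_e$ is the sum of a function with values in $[0,1]$ and a function of norm $O(\cc_e^{1/2})$.
\item[(P4)] Let $\zeta_0$ be a bounded function independent of $h$. Assume that, near $\{f\le f(e)\}\cap\supp\dd\chi_e$, it equals $1$ on the positive side and $0$ on the other side. Then $\|(v_e-\zeta_0)\dd\chi_e\|=O(e^{-(f(e)+c)/h})$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1. Active points.} If $e=\{z\}$ is interior, put $v_e=\int_{-\infty}^{x^-}\omega^0+\gamma_z$. If it lies on the boundary, put $v_e=\int_{x_d}^0\omega^0-\gamma_z$. Then $\chi_z\dd v_e=\pm\theta_z$, so (P1)--(P3) follow from \eqref{cz}, \eqref{decay} and \eqref{quasi}.

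The explicit integral differs from its limit, $0$ or $1$, by $O(e^{2\varphi_-/h})$. After multiplication by $e^{-\varphi/h}$, this is exponentially small on $\supp\dd\chi_z$. On the part of $\supp\dd\chi_z$ where $f\le f(z)+c$, the limit equals $\zeta_0$. On the rest, bounded functions have norm $O(e^{-(f(z)+c)/h})$. Together with \eqref{decay}, this gives (P4).

\medskip\noindent\textbf{Step 2. Geometry of a degenerate edge.} Let $K\subset\Gamma_x$ be degenerate, and normalize $\sigma(x)=0$. Put $r=|\nabla f|$. Use coordinates $(y,t)$, where $t$ is the distance to $\pa\Omega$ and $y$ the nearest boundary point. With $b(y)=f(y,0)$ and $\mu(y)=\pa_\n f(y)$,
\[
f=b-\mu t+O(t^2).
\]
Fix a small ball around each grazing saddle of $K$. The set $K$ meets the half-ball $\{\xi_-\le0\}$ only at the centre. We take for $V_K$ a product neighbourhood $V'\times[0,t_0)$ of $K$, so small that it meets these half-balls only near their centres. Let $V^+$ be $V_K$ with the half-balls removed. For a small $\epsilon_0>0$, put
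\[
\mathcal T=\{r>0,\ f\le\epsilon_0r^2\},\qquad\mathcal U=V^+\cap\mathcal T\cap\pa\Omega .
\]
Then the following hold.
\begin{itemize}
\item $V^+\cap\mathcal T$ is open and closed in $V_K\cap\mathcal T$.
\item Away from the saddles, $V^+\cap\{f\le0\}=V_K\cap\overline{\C_x}$. Hence $b\ge0$ on $V^+\cap\pa\Omega$, with equality only on $K$.
\item $\mu\ge r/2$ on $\mathcal U$, and $\mu<0$ on the rest of $V_K\cap\mathcal T\cap\pa\Omega$.
\end{itemize}
Near a regular point of $K$, this follows from the local connectedness of $\{f<0\}$ and from $\mu=r$ at that point. Near a grazing saddle, $\mathcal T$ avoids $\{\xi_-=0\}$. Writing $y=s\ell+y'$ with $y'\perp\ell$, the set $\mathcal T\cap\pa\Omega$ lies in a thin double cone $|y'|\ll|s|$. On this cone $\nabla f=sA\ell+O(|y'|+s^2)$. The claims then follow from Section \ref{s:net}.

\medskip\noindent\textbf{Step 3. Some integrals.} We have $\cc_K\ge h^C$ in all cases. Near a grazing saddle, $b=\frac12Ay'\cdot y'+O(|y|^3)$. Integrating over $h^{1/3}\le s\le2h^{1/3}$, $|y'|\le h^{1/2}$, where $b=O(h)$ and $\mu\asymp h^{1/3}$, we get
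\[
\cc_K\ge c\,h^{d/2-4/3}.
\]
Call a quantity \emph{negligible} if it is $O(\varepsilon_h^2\cc_K)$. For every $c>0$, the following three integrals are negligible:
\begin{equation}\label{negl}
\frac1h\int_{V_K}e^{-cr^2/h},\qquad\frac1h\int_{V_K\cap\pa\Omega}r\,e^{-cr^2/h},\qquad\frac1h\int_{\mathcal U\cap\{\mu\ge c\sqrt h\}}\mu\Big(\frac h{\mu^2}\Big)^2e^{-2b/h}.
\end{equation}
Away from the saddles, the first two are exponentially small and the third is $O(h^2\cc_K)$. Near a grazing saddle, the first two are $O(h^{d/2-1})$, which is $O(h^{1/3}\cc_K)$.

For the third, note that on the half-cone $s>0$ the function $b(s,\cdot)$ is nonnegative and uniformly convex. Hence $\int e^{-2b/h}dy'\le Ch^{(d-2)/2}$. Since $\mu\asymp s$ there, the remaining factor is at most $Ch\int_{c\sqrt h}^\infty s^{-3}ds=O(1)$. The third integral is thus also $O(h^{d/2-1})$ near the saddle.

In particular, $\cc_K$ differs from $\frac2h\int_{\mathcal U}\mu e^{-2b/h}$ by a negligible amount, and $\cc_K\le C/h$.

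\medskip\noindent\textbf{Step 4. The profile.} For $0<\epsilon_1\ll\epsilon_0$, put
\[
\zeta=\one_{V^+}\,\chi\Big(\frac f{\epsilon_1r^2}\Big)\Big(1-\chi\Big(\frac r{\sqrt h}\Big)\Big),\qquad\xi=\chi\Big(\frac t{\epsilon_1r}\Big),\qquad v_K=\zeta\big(1-\xi e^{-2\mu t/h}\big).
\]
These functions are smooth where they are used, and $v_K=0$ on $\pa\Omega$. On $\supp\zeta$, we have $r\ge\sqrt h$ and $|\dd\zeta|+|\dd\xi|\le Ch^{-1/2}$.

For $(y,t)\in\supp\zeta\cap\supp\xi$, the segment to $(y,0)$ stays in $\mathcal T$, and hence in $V^+$. Therefore
\begin{equation}\label{layer}
y\in\mathcal U,\qquad\mu\asymp r,\qquad t\le C\epsilon_1\mu,\qquad e^{-4\mu t/h}e^{-2f/h}\le e^{-(2b+\mu t)/h}.
\end{equation}
In particular $0\le v_K\le1$, which is (P3).

Put $\Xi=\chi_K\zeta\xi$, extended by zero to $\mathcal U\times[0,\infty)$. We claim that, on this set,
\begin{equation}\label{off}
b+\mu t\ge c\,r(y)^2-Ch\qquad\text{wherever }\Xi\ne1 .
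\end{equation}
This is clear if $t\ge\epsilon_1r(y)/2$ or if $r(y)\le C\sqrt h$. Otherwise $\xi=1$, and $f\le b$ along the segment to $(y,0)$. If $\zeta\neq1$ in $V_K$, the segment contains a point with $f\ge\epsilon_1r^2$, so $b\ge cr^2$. If $\chi_K\ne1$, the point is at a positive distance from $K$, so $b+\mu t\ge c$.

On $\supp\dd\chi_K\cap\{f\le c\}$ we have $\zeta=\zeta_0$. There, $v_K-\zeta_0=-\zeta\xi e^{-2\mu t/h}$ has exponentially small norm, by \eqref{layer} and \eqref{off}. This gives (P4).

Now set
\[
\theta=\frac{2\mu}h\,\Xi\,e^{-2\mu t/h}\,\dd t .
\]
The difference $\chi_K\dd v_K-\theta$ consists of terms containing $\dd\zeta$ or $\dd\xi$, and of the term $\frac{2t}h\Xi e^{-2\mu t/h}\dd\mu$. On $\supp\dd\zeta$, we have $f\ge cr^2-Ch$. With \eqref{layer} and \eqref{off}, the squared norms of the first terms are thus bounded by the first integral in \eqref{negl}. After integration in $t$, the squared norm of the last term is bounded by the third. Hence
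\[
\|\chi_K\dd v_K-\theta\|\le C\varepsilon_h\cc_K^{1/2},
\]
and it suffices to prove (P1) and (P2) for $\theta$. We have
\[
\|\theta\|^2=\int\!\!\int\Xi^2\,\frac{4\mu^2}{h^2}\,e^{-2(b+\mu t)/h}\Big(1+O\big((t+t^2/h)e^{\mu t/h}\big)\Big)\,dt\,dy .
\]
By the Cauchy--Schwarz inequality and the third integral in \eqref{negl}, the error term contributes $O(\varepsilon_h\cc_K)$. In the main term, replacing $\Xi$ by $1$ on $\mathcal U\times[0,\infty)$ has a negligible effect, by \eqref{off} and the second integral. What remains is $\frac2h\int_{\mathcal U}\mu e^{-2b/h}$. This proves (P1).

Since $\pa_t(f+\mu t)=O(t)$, integration by parts in $t$ gives $\langle\theta,\dd\eta\rangle=\langle\Theta,\eta\rangle$, with
\[
|\Theta|\le C\,\frac\mu h\,e^{-2\mu t/h}\big(|\pa_t\Xi|+\Xi\,(1+t/h)\big).
\]
By \eqref{layer}, \eqref{off} and the first and third integrals in \eqref{negl}, the quantity $\|h\Theta/r\|^2$ is negligible. The Schr\"odinger form of $\Delta_h^{(0)}$ gives $\|r\eta\|^2\le h^2\|\dd\eta\|^2+Ch\|\eta\|^2$ on $H^1_0(\Omega)$. These two bounds prove (P2).
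\end{proof}

\subsection{Proof of Theorem \ref{t3} and of Corollary \ref{cor}}

Choose the neighbourhoods $V_e$ small and pairwise disjoint. By Lemma \ref{inj} and (P1),
\begin{equation}\label{coer}
b_x^2\,e^{-2\sigma(x)/h}\le h^{-C}\mathcal Q(a).
\end{equation}

\noindent\textbf{Step 1. Global quasi-modes.} Fix $x\in\U$. Let $O$ be an open neighbourhood of the edges contained in $\pa\C_x$, on which the corresponding $\chi_e$ equal $1$. The points of $\pa\C_x\setminus O$ are interior and are not saddles, so near them $\{f\le\sigma(x)\}=\overline{\C_x}$. Hence the sets
\[
\overline{\C_x}\setminus O\qquad\text{and}\qquad\big((\{f\le\sigma(x)\}\setminus\overline{\C_x})\cup\pa\Omega\big)\setminus O
\]
are compact and disjoint. Take $\zeta_x\in C^\infty(\overline\Omega,[0,1])$ equal to $1$ near the first and to $0$ near the second. Outside $O$, the form $\dd\zeta_x$ is supported in $\{f\ge\sigma(x)+c\}$.

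For $e\subset\Gamma_x$ put $v_{e,x}=v_e$. For an interior saddle $e=\{z\}\subset\pa\C_x$, put $v_{e,x}=\one_{\C_x}(z^-)+[\one_{\C_x}]_e\,v_e$. Define
\[
\phi_x=\Big(1-\sum_{e\subset\pa\C_x}\chi_e\Big)\zeta_x+\sum_{e\subset\pa\C_x}\chi_ev_{e,x}\ \in H^1_0(\Omega).
\]
By (P4) and (P3), with errors measured in norm,
\[
\dd\phi_x=\sum_e[\one_{\C_x}]_e\,\chi_e\dd v_e+O\big(e^{-(\sigma(x)+c)/h}\big),\qquad\phi_x=\sum_{y\in\U\cap\C_x}\theta_y+O\big(e^{-(f(x)+c)/h}\big).
\]
For the second relation, note that $\theta_y=\chi_y$, and that $\phi_x$ and $\sum_y\theta_y$ both equal $\one_{\C_x}$ on $\{f\le f(x)+c\}$. Put $\phi=\sum b_x\phi_x$. By \eqref{coer} and \eqref{mass},
\begin{equation}\label{glob}
\dd\phi=\sum_e[a]_e\,\chi_e\dd v_e+O\big(e^{-c/h}\mathcal Q(a)^{1/2}\big),\qquad\phi=\sum_{y\in\U}a(y)\theta_y+O\big(e^{-c/h}\mathcal M(a)^{1/2}\big).
\end{equation}

\noindent\textbf{Step 2. Projection.} Let $\Pi$ be the spectral projector of $\Delta_h^{(0)}$ on $[0,c_0h]$, which has rank $\mathsf m_0$. By \eqref{glob} and \eqref{quasi},
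\[
\|\Pi\phi\|^2=\mathcal M(a)\big(1+O(e^{-c/h})\big).
\]
So $a\mapsto\Pi\phi$ is an isomorphism onto $\Ran\Pi$.

The function $\eta=(1-\Pi)\phi$ satisfies $h^{-1/2}\|\eta\|\le C\|\dd\eta\|$ and $\|\dd\eta\|^2=\langle\dd\phi,\dd\eta\rangle$. By \eqref{glob} and (P2), we get $\|\dd\eta\|\le C\varepsilon_h\mathcal Q(a)^{1/2}$. With (P1), this gives
\[
\|\dd\Pi\phi\|^2=\|\dd\phi\|^2-\|\dd\eta\|^2=\mathcal Q(a)\big(1+O(\varepsilon_h)\big).
\]
The min-max principle yields the formula of Theorem \ref{t3}. If there is no degenerate edge, all the weights satisfy \eqref{cz}. The argument of Section \ref{s:sv}, applied to the matrix of $a\mapsto([a]_e)_e$, then gives the expansions.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
More generally, suppose that one well $\C$, of depth $E$, contains $\U$. The other wells have lower values of $\sigma$ and depths less than $E$. Write $a=b\one_\C+a'$, where $a'$ is a combination of their indicators. Then $\mathcal Q(a)=b^2\mathcal Q(\one_\C)+\mathcal Q(a')$, and \eqref{coer} gives $\mathcal M(a')\le e^{2(E-c)/h}\mathcal Q(a')$. Maximizing $\mathcal M/\mathcal Q$, we find
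\begin{equation}\label{one}
\lambda_{1,h}=h^2\,\frac{\mathcal Q(\one_\C)}{\mathcal M(\one_\C)}\big(1+O(\varepsilon_h)\big).
\end{equation}
In the setting of the corollary, $\one_\C$ jumps only at $z_1,\dots,z_m$. It remains to insert \eqref{cz} and to use Proposition \ref{pk}.
\end{proof}

\begin{remark}
Grazing saddles produce new powers of $h$. Suppose that $d=2$ and that the only edge on $\pa\C$ is the saddle of \cite[Remark 16]{LN}, where locally $f=-2uv$ and $\Omega=\{v<u^2\}$. Then $\cc_K\asymp h^{-1}\int_0^\infty s\,e^{-4s^3/h}ds\asymp h^{-1/3}$, and \eqref{one} gives $\lambda_{1,h}\asymp h^{2/3}e^{-2E/h}$.
\end{remark}

\end{document}
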